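\documentclass[3p,review]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,braket,booktabs,float}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{Distributed exact multi-objective quantum search\\ with optimal query and communication complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact multi-objective search asks for one of $a$ marked items among $2^n$, with certainty. In its distributed form, each of $2^t$ nodes can query a block of $M=2^{n-t}$ items, and only the total $a$ is known. The algorithm of Li, Qiu and Luo for this problem communicates in every Grover iteration and transmits $O(n^2\sqrt{2^n})$ qubits. We give two exact algorithms whose quantum communication is independent of $n$. Both make $O(1+\sqrt{M/a})$ queries per node, which is optimal. (1) The first transmits $2^t-1$ qubits in total. (2) The second transmits $O(2^t)$ qubits, and its largest node has $n-t+1$ qubits. We also prove that the number $2^t-1$ cannot be lowered when $t\le a\le M$: with one qubit less, the query complexity becomes $\Theta(\sqrt{Ma})$, even if classical communication is unlimited.
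\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Background and related work}

Present quantum processors are small, and links between them are slower and noisier than local gates. A distributed quantum algorithm is therefore judged by the size of its largest node, the work done at each node, and the number of qubits transmitted.

Grover's algorithm finds one of $a$ solutions among $N=2^n$ items with $O(\sqrt{N/a})$ queries \cite{Grover,BBHT}. If $a$ is known, it can be made exact \cite{Long,BHMT}. For a single solution, Zalka \cite{Zalka} showed that dividing the items among independent processors is asymptotically the best way to parallelize it.

In 2021, Avron et al.\ \cite{Avron} split an oracle into sub-oracles. In 2022, Qiu, Luo and Xiao \cite{QLX} gave a distributed search algorithm based on $2^t$ subfunctions. It needs no quantum communication, but it is not exact for several solutions. In 2024, Li, Qiu and Luo \cite{LQL} obtained an exact algorithm by distributing each iteration of Long's algorithm \cite{Long}. Their largest node has $\max\{n-t+1,2^t+t+1\}$ qubits. Each sub-oracle is queried $\Theta(\sqrt{N/a})$ times, and the address register visits all sub-oracles in every iteration. They bound the communication by $O(n^2\sqrt{2^n})$ qubits for $1<t<\log_2n-1$.

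In 2025, Hua and Qiu \cite{HQ} handled the unknown local success probabilities by fixed-point search, which leaves a small error. In 2026, Huang et al.\ \cite{Huang} gave a low-depth exact algorithm for one solution, which extends to evenly distributed solutions. They left parallel exact multi-objective search as a problem for further work.

Other results concern different models. The exact algorithms of Zhou et al.\ \cite{Zhou24,Zhou26} assume oracles for projections of the solution set, together with the local solution counts or success probabilities. Feng et al.\ \cite{Feng} divide the address qubits among $\Gamma$ nodes and transmit $O(\Gamma\sqrt N)$ qubits. Shirobokov et al.\ \cite{Shirobokov} study the expected cost of zero-error search with parallel copies of the whole oracle. We know of no improvement on \cite{LQL} for exact search from sub-oracles when only $a$ is known.

\subsection{Contributions and paper structure}

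The difficulty is that a node does not know how many solutions it holds, so it cannot choose the phases for an exact local search. Running one global search avoids this difficulty, at the cost of communication in every iteration.

\textbf{The question:} How much quantum communication does exact multi-objective search need?

Put $k=2^t$ and $M=2^{n-t}$. Our two algorithms work for all $1\le t<n$ and all $a\ge1$, and all bounds hold in the worst case.
\begin{itemize}
\item Algorithm~\ref{alg1} is exact, makes at most $3\sqrt{M/a}+12$ queries per node, and transmits at most $k-1$ qubits. Each node has $2(n-t+1)$ qubits.
\item Algorithm~\ref{alg2} is exact, makes at most $7\sqrt{M/a}+15$ queries per node, and transmits $O(k)$ qubits. Its largest node has $n-t+1$ qubits. Compared with \cite{LQL}, communication falls by a factor of order $(n-t)\sqrt{N/a}$ and the largest node does not grow. For $a\le M$, the number of queries also falls by a factor of order $\sqrt k$.
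\item For $t\le a\le M$, the optimal number of queries per node is $\Theta(\sqrt{M/a})$ if at least $k-1$ qubits may be transmitted, and $\Theta(\sqrt{Ma})$ otherwise (Theorem~\ref{threshold}).
\end{itemize}

Both algorithms rest on one idea. Let $a_w$ be the number of solutions at node $w$. The nodes amplify locally, and the amplitude of failure is arranged to have the form
\begin{equation}\label{idea}
\Big(1-\frac1a\sum_w a_w\Big)\prod_w h(a_w)
\end{equation}
for some function $h$. This vanishes however the solutions are distributed. The nodes are coupled only through one linear factor, and this factor can be produced with $O(1)$ transmitted qubits per node.

Section~\ref{sec2} fixes the model and the local tools. Sections~\ref{sec3} and~\ref{sec4} present the algorithms, and Section~\ref{sec5} proves the lower bounds. Section~\ref{sec6} compares the costs, and Section~\ref{sec7} concludes.

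\section{Preliminaries}\label{sec2}

\subsection{The distributed search problem}

As in \cite{LQL}, a function $f:\{0,1\}^n\to\{0,1\}$ is divided into subfunctions $f_w(u)=f(uw)$, where $u\in\{0,1\}^{n-t}$ and $w\in\{0,1\}^t$. We number the strings $w$ as $1,\dots,k$.

\medskip
\noindent\textbf{Input:} Oracle node $w$ can apply the query $\ket u\ket b\mapsto\ket u\ket{b\oplus f_w(u)}$.

\noindent\textbf{Promise:} The unknown numbers $a_w=|f_w^{-1}(1)|$ have a known sum $a\ge1$.

\noindent\textbf{Output:} A string $uw$ with $f(uw)=1$.
\medskip

Auxiliary nodes without oracles are allowed, as they are in \cite{LQL}. The nodes start unentangled and perform a bounded number of steps. A step is a local unitary, a local measurement with finitely many outcomes, a query, or the transmission of one qubit. Classical communication is free, so each step may depend on all earlier outcomes. An algorithm is \emph{exact} if it always outputs a solution under the promise.

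\subsection{Local operators}

Consider one node and omit the index $w$. Let $\ket s$ be the uniform superposition of its addresses and $\Pi$ the projector onto its solutions. Write
\begin{equation}
x=\|\Pi\ket s\|^2=\sin^2\theta,\qquad \ket s=\cos\theta\ket B+\sin\theta\ket A,\qquad 0\le\theta\le\pi/2,
\end{equation}
where $\ket A$ and $\ket B$ are the normalized marked and unmarked parts of $\ket s$. Thus $x=a_w/M$. If one part is absent, we take its vector to be zero; it then has coefficient zero in every state below. The Grover iterate $G=(2\ket s\bra s-I)(I-2\Pi)$ costs one query and rotates by $2\theta$ from $\ket B$ towards $\ket A$.

The next two lemmas are variants of the standard degree reduction and completion steps of quantum signal processing \cite{LYC,GSLW,Haah,Laneve}. We prove them because we need a version whose only ancilla is the target qubit of the oracle.

\begin{lemma}\label{synth}
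Let $P,Q$ be polynomials of degree at most $\ell$ with coefficients in $\mathbb C^2$, such that $(1-x)\|P(x)\|^2+x\|Q(x)\|^2=1$ on $[0,1]$. There is a circuit $U$ on the address register and one more qubit, depending only on $P,Q$ and making $2\ell+2$ queries, such that
\begin{equation}
U\ket s\ket0=\cos\theta\ket B\otimes P(x)+\sin\theta\ket A\otimes Q(x).
\end{equation}
\end{lemma}

\begin{proof}
Call a pair $p=\sum_jp_j\cos j\theta$, $q=\sum_jq_j\sin j\theta$ with $p_j,q_j\in\mathbb C^2$ \emph{admissible of order $d$} if the sums run over $0\le j\le d$ with $j\equiv d\pmod2$, and $\|p\|^2+\|q\|^2=1$ for all $\theta$. The pair $(\cos\theta\,P(\sin^2\theta),\sin\theta\,Q(\sin^2\theta))$ is admissible of order $2\ell+1$.

Let $d\ge1$. The coefficient of $\cos2d\theta$ in the norm identity gives $\|p_d\|=\|q_d\|$. Choose $V\in SU(2)$ with $Vq_d=p_d$, and put
\begin{equation}
p'=\cos\theta\,p+\sin\theta\,Vq,\qquad q'=\sin\theta\,p-\cos\theta\,Vq.
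\end{equation}
The terms of frequency $d$ become $p_d\cos(d-1)\theta$ and $-p_d\sin(d-1)\theta$. All other terms had frequency at most $d-2$, and the norm is preserved. Hence $(p',q')$ is admissible of order $d-1$.

With $\ket{s^\perp}=\sin\theta\ket B-\cos\theta\ket A$, we have
\begin{align}
\ket B\otimes p+\ket A\otimes Vq&=\ket s\otimes p'+\ket{s^\perp}\otimes q',\\
\ket s\otimes p+\ket{s^\perp}\otimes Vq&=\ket B\otimes p'+\ket A\otimes q'.
\end{align}
So we can lower the order repeatedly by gates $V$ controlled alternately on $\Pi$ and on $I-\ket s\bra s$. After $2\ell+1$ gates, the target state has become $\ket s$ tensored with a unit vector independent of $\theta$. The circuit $U$ prepares this vector and inverts the gates in reverse order.

Only the $\ell+1$ gates controlled on $\Pi$ need queries. Any $V\in SU(2)$ equals $W_1XW_2XW_3$ for some one-qubit gates with $W_1W_2W_3=I$ \cite{Barenco}. Replacing each Pauli $X$ by a query implements the controlled gate with two queries.
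\end{proof}

Two such circuits with the same $\ell$ have their queries in the same positions. Selecting between them by a control qubit therefore costs no further query.

\begin{lemma}\label{complete}
Let $P$ be a real polynomial of degree at most $\ell$ whose roots are all real and positive. Suppose $P(0)^2=1$ and $(1-x)P(x)^2\le1$ on $[0,1]$. Then $1-(1-x)P(x)^2=x|Q(x)|^2$ on $\mathbb R$ for some complex polynomial $Q$ of degree at most $\ell$.
\end{lemma}

\begin{proof}
The left side vanishes at $0$ and is nonnegative for $x\ge0$. For $x<0$ it is negative, because $|P(x)|\ge|P(0)|$. Its quotient by $x$ is thus a polynomial of degree at most $2\ell$ that is nonnegative on $\mathbb R$. The real roots of this quotient have even multiplicity and the others come in conjugate pairs, so it has the form $|Q|^2$.
\end{proof}

\section{Distributed exact search with $2^t-1$ transmitted qubits}\label{sec3}

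We describe the algorithm, prove that it is exact, and then count its resources.

\subsection{Design of algorithm}

Set
\begin{equation}
\ell=\Big\lceil\tfrac12\big(\sqrt{M/a}+1\big)\Big\rceil,\qquad \gamma=\frac{M}{2\ell(2\ell-1)a}\le1,
\end{equation}
and define
\begin{equation}\label{g}
g_0(\theta)=\frac{\sin((2\ell-1)\theta)\sin(2\ell\theta)}{2\ell(2\ell-1)\sin^2\theta},\qquad
g_1(\theta)=\cos((2\ell-1)\theta)\cos(2\ell\theta).
\end{equation}
Each $g_c$ is a normalized product of two Chebyshev polynomials in $\cos\theta$. It is odd in $\cos\theta$, has degree at most $4\ell-1$, and has all its roots in $(-1,1)$. Also $|g_c|\le1$ and $g_c(0)=1$. Hence $g_c=\cos\theta\,P_c(\sin^2\theta)$, where $P_c$ has degree at most $2\ell-1$ and satisfies the hypotheses of Lemma~\ref{complete}. Lemmas~\ref{synth} and~\ref{complete} give circuits $U_0,U_1$ with $4\ell$ queries such that
\begin{equation}\label{Uc}
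U_c\ket s\ket0=\big(g_c(\theta)\ket B+\sin\theta\,Q_c(x)\ket A\big)\ket0.
\end{equation}

Node $w$ has two address registers $R_w,R'_w$, an ancilla $b_w$ and a flag $c_w$. The second register is used to reweight the two components of the first. Step 3 below then removes all terms in which two nodes hold solutions, an effect analogous to the dipole blockade \cite{Lukin}. The flags are erased by Hadamard-basis measurements, as in \cite{Eisert}. Every measurement outcome that interrupts the procedure yields a solution.

\begin{algorithm}[H]
\caption{Exact search with $2^t-1$ transmitted qubits}\label{alg1}
\begin{algorithmic}
\STATE \textbf{Input}: The sub-oracles and the number $a$.
\STATE \textbf{Output}: A solution, with certainty.
\STATE \textbf{Procedure:}
\STATE \textbf{1.} Each node prepares $G^{\ell-1}\ket s$ in $R_w$ and computes $f_w(R_w)$ into $c_w$.
\STATE \textbf{2.} Each node prepares $\ket s\ket0$ in $(R'_w,b_w)$ and applies $U_{c_w}$, controlled by its flag. It measures $R'_w$ and checks the result. If some node has a solution, output it and stop.
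\STATE \textbf{3.} For $w=2,\dots,k$, node $w$ sends $c_w$ to node $1$, which measures $c_1\wedge c_w$ using a scratch qubit. On outcome $1$, go to Step 6. Otherwise node $1$ sets $c_1\leftarrow c_1\oplus c_w$ and measures $c_w$ in the Hadamard basis, with outcome $r_w$.
\STATE \textbf{4.} Controlled on $c_1=1$, node $1$ rotates a scratch qubit from $\ket0$ to $\gamma\ket0+\sqrt{1-\gamma^2}\ket1$. It measures this qubit. On outcome $1$, go to Step 6. Otherwise it measures $c_1$ in the Hadamard basis, with outcome $r$, and sends the bit $r\oplus r_w$ to node $w$, where $r_1=0$.
\STATE \textbf{5.} Each node applies $(I-2\Pi)^{r\oplus r_w}$ and then $G^\ell$ to $R_w$.
\STATE \textbf{6.} Each node measures $R_w$ and checks the result. Output any solution found.
\end{algorithmic}
\end{algorithm}

\subsection{Correctness analysis of algorithm}

\begin{theorem}\label{thm1}
Algorithm~\ref{alg1} outputs a solution with certainty.
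\end{theorem}

\begin{proof}
Suppose the algorithm does not stop in Step 2. By Eq.~\eqref{Uc}, observing a non-solution $u'$ at node $w$ multiplies the branch $c_w=c$ by $g_c(\theta_w)\braket{u'|B}$. So, up to a scalar, $(R_w,c_w)$ is in the state $\alpha_w\ket B\ket0+\beta_w\ket A\ket1$, where
\begin{equation}
\alpha_w=g_0(\theta_w)\cos((2\ell-1)\theta_w),\qquad \beta_w=g_1(\theta_w)\sin((2\ell-1)\theta_w).
\end{equation}
Expand the product of these states. For $S\subseteq\{1,\dots,k\}$, let $\ket S$ denote the state with $\ket A$ at the nodes of $S$ and $\ket B$ elsewhere.

A jump to Step 6 annihilates the term $S=\emptyset$, so it always yields a solution. Suppose there is no jump. By induction on $w$, after $c_w$ has been processed, the surviving terms are those with $|S\cap\{1,\dots,w\}|\le1$, and $c_1$ holds this cardinality. Step 4 multiplies the terms with $|S|=1$ by $\gamma$. Apart from a common factor, the Hadamard-basis measurements give the term $S=\{w\}$ the sign $(-1)^{r+r_w}$, which Step 5 removes. Just before $G^\ell$ is applied, the state is therefore proportional to
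\begin{equation}\label{blocked}
\Big(\prod_v\alpha_v\Big)\ket\emptyset+\gamma\sum_w\beta_w\Big(\prod_{v\ne w}\alpha_v\Big)\ket{\{w\}}.
\end{equation}

The coefficient of $\ket B$ is $\cos(2\ell\theta)$ in $G^\ell\ket B$ and $-\sin(2\ell\theta)$ in $G^\ell\ket A$. Put $h_w=g_0(\theta_w)g_1(\theta_w)$. By Eq.~\eqref{g},
\begin{equation}
\alpha_w\cos(2\ell\theta_w)=h_w,\qquad
\gamma\beta_w\sin(2\ell\theta_w)=2\ell(2\ell-1)\gamma\sin^2\theta_w\,h_w=\frac{a_w}{a}h_w.
\end{equation}
After all nodes apply $G^\ell$ to the state \eqref{blocked}, the coefficient of $\ket\emptyset$ is
\begin{equation}
\Big(1-\sum_w\frac{a_w}a\Big)\prod_vh_v=0.
\end{equation}
Hence some node observes a solution in Step 6.
\end{proof}

\subsection{Query, space and communication complexity analyses}

\begin{proposition}\label{cost1}
Algorithm~\ref{alg1} makes at most $3\sqrt{M/a}+12$ queries per node, uses $2(n-t+1)$ qubits per node, and transmits at most $2^t-1$ qubits.
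\end{proposition}

\begin{proof}
Steps 1, 2, 5 and 6 use at most $\ell$, $4\ell+1$, $\ell+1$ and $1$ queries, respectively. The total is $6\ell+3<3\sqrt{M/a}+12$. After Step 2, the qubits of $R'_1$ and $b_1$ are free. There are at least two of them, and they hold the incoming flag and the scratch qubit. Only $c_2,\dots,c_k$ are transmitted.
\end{proof}

\section{Distributed exact search with $n-t+1$ qubits per node}\label{sec4}

We now remove the second address register. The nodes prepare a product state $\ket\psi$. We construct a diagonal operator $K$ that equals $1$ wherever no node holds a solution, and whose expectation in $\ket\psi$ is exactly $1/2$. One reflection about $\ket\psi$ then completes the search, as it does in amplitude amplification from success probability $1/4$ \cite{BBHT,BHMT}.

\subsection{Design of algorithm}

Put $\varepsilon=\min\{1,a/M\}$. If $a>M$, append to each address register a coin in the state $\sqrt{1-M/a}\ket0+\sqrt{M/a}\ket1$ and regard it as part of $\ket s$. In that case, a basis state counts as marked only if $f_w(u)=1$ and the coin is $1$, so that $x_w=a_w/a$. Lemma~\ref{synth} still holds, with the gates $W_i$ controlled by the coin. In both cases,
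\begin{equation}\label{sum}
\sum_wx_w=\varepsilon.
\end{equation}

Let $L=2\ell+1$ be the least odd integer with $L\ge\pi/\sqrt{2\varepsilon}$, so $L\ge3$. Set
\begin{equation}\label{par}
\delta=\sin^2\frac\pi{2L},\qquad\zeta=2\delta,\qquad\eta=\frac\zeta\varepsilon.
\qquad\text{Then}\quad \zeta\le\frac12\quad\text{and}\quad\zeta\le\eta\le1.
\end{equation}
Define polynomials $D,F$ of degree $\ell$ by $\sin L\phi=\sin\phi\,D(\sin^2\phi)$ and $\cos L\phi=\cos\phi\,F(\sin^2\phi)$. With $v=\delta+(1-\delta)x$, let
\begin{equation}\label{probs}
\begin{aligned}
p_{00}(x)&=\delta(1-x)D(v)^2,&\qquad p_{01}(x)&=\tfrac12(1-\delta)(1-x)F(v)^2,\\
p_{10}(x)&=\tfrac12\big(1-p_{00}(x)\big),& p_{11}(x)&=\tfrac12xD(v)^2.
\end{aligned}
\end{equation}
The \emph{type} $z_w\in\{00,01,10,11\}$ of a basis state of node $w$ consists of two bits. The first says whether the state is marked, and the second is the value of the ancilla. Lemma~\ref{sampler} below provides a circuit $U$ for which the types in $U\ket s\ket0$ have the probabilities \eqref{probs}. Let $U_w$ be this circuit at node $w$, and put
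\begin{equation}
\ket\psi=\bigotimes_wU_w\ket s\ket0.
\end{equation}

Let $\xi$ be an indeterminate. Assign two weights to each type:
\begin{equation}
\begin{array}{c|cccc}
z&00&01&10&11\\\hline
\omega_0(z)&1&1&-1&1+\xi\\
\omega_1(z)&1&0&0&\xi
\end{array}
\end{equation}
For $\mathbf z=(z_1,\dots,z_k)$, let $e_w=1$ if one of $z_1,\dots,z_{w-1}$ is marked, and $e_w=0$ otherwise. Define a linear functional on polynomials in $\xi$ by $\Lambda(q)=q(\zeta)-\eta q'(\zeta)$, and put
\begin{equation}\label{K}
Y(\mathbf z)=\prod_w\omega_{e_w}(z_w),\qquad K(\mathbf z)=\frac{1+\Lambda(Y(\mathbf z))}2.
\end{equation}
We also write $K$ for the diagonal operator that multiplies a basis state of types $\mathbf z$ by $K(\mathbf z)$.

\begin{algorithm}[H]
\caption{Exact search with $n-t+1$ qubits per node}\label{alg2}
\begin{algorithmic}
\STATE \textbf{Input}: The sub-oracles and the number $a$.
\STATE \textbf{Output}: A solution, with certainty.
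\STATE \textbf{Procedure:}
\STATE \textbf{1.} Each node prepares $U_w\ket s\ket0$.
\STATE \textbf{2.} Compute $\mathbf z$ coherently, rotate a fresh qubit to $K(\mathbf z)\ket0+\sqrt{1-K(\mathbf z)^2}\ket1$, and uncompute. Measure the fresh qubit. On outcome $1$, go to Step 4.
\STATE \textbf{3.} Apply $2\ket\psi\bra\psi-I$: each node applies $U_w^\dagger$, the nodes jointly reflect about $(\ket s\ket0)^{\otimes k}$, and each node applies $U_w$.
\STATE \textbf{4.} Each node measures its address and checks it. Output any solution found.
\end{algorithmic}
\end{algorithm}

\subsection{Correctness analysis of algorithm}

\begin{lemma}\label{sampler}
We have $p_{10}=p_{01}+p_{11}$. Moreover, there is a circuit $U$ with one ancilla and $L+1$ queries such that type $z$ has probability $p_z(x)$ in $U\ket s\ket0$.
\end{lemma}

\begin{proof}
By definition, $vD(v)^2+(1-v)F(v)^2=1$. Since $v=\delta(1-x)+x$ and $1-v=(1-\delta)(1-x)$, this reads $p_{00}+2p_{11}+2p_{01}=1$. It follows that $p_{10}=p_{01}+p_{11}$, that the four polynomials sum to $1$, and that $p_{00}\le1$ on $[0,1]$.

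Let $P_0(x)=\sqrt\delta\,D(v)$. Then $P_0(0)=\sin(\pi/2)=1$. The roots of $D$ are $\sin^2(j\pi/L)$ for $1\le j\le\ell$. They all exceed $\delta$, so the roots of $P_0$ are positive. Lemma~\ref{complete} gives $1-p_{00}=x|Q_0|^2$ with $\deg Q_0\le\ell$. Now apply Lemma~\ref{synth} to
\[
P=\Big(P_0,\ \sqrt{(1-\delta)/2}\,F(v)\Big),\qquad Q=\tfrac1{\sqrt2}\big(Q_0,\ D(v)\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemK}
For every $\mathbf z$ we have $|K(\mathbf z)|\le1$, and $K(\mathbf z)=1$ if no $z_w$ is marked. Moreover, $\bra\psi K\ket\psi=1/2$.
\end{lemma}

\begin{proof}
If no $z_w$ is marked, then $Y=1$ and $K=1$. Otherwise, consider the first marked node. It contributes $-1$ or $1+\xi$ to $Y$. Earlier nodes contribute $1$, and later nodes contribute $0$, $1$ or $\xi$. So $Y$ equals $0$, $-\xi^j$ or $\xi^j+\xi^{j+1}$ for some $j\ge0$. We have $\Lambda(1)=1$. For $j\ge1$, Eq.~\eqref{par} gives
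\begin{equation}
0\ge\Lambda(\xi^j)=\zeta^{j-1}(\zeta-j\eta)\ge-j2^{1-j}\ge-1.
\end{equation}
Hence $-2\le\Lambda(Y)\le1$, and $-1/2\le K\le1$.

When $\ket\psi$ is measured, the types $z_1,\dots,z_k$ are independent. By Lemma~\ref{sampler},
\begin{equation}
\mathbb E\,\omega_0(z_w)-\mathbb E\,\omega_1(z_w)=p_{01}(x_w)-p_{10}(x_w)+p_{11}(x_w)=0.
\end{equation}
With $h_w=\delta D(\delta+(1-\delta)x_w)^2$, the common expectation is
\begin{equation}
\mu_w(\xi)=p_{00}(x_w)+\xi\,p_{11}(x_w)=h_w\Big(1-x_w+\frac{\xi x_w}\zeta\Big).
\end{equation}
The bit $e_w$ depends only on $z_1,\dots,z_{w-1}$. Averaging over $z_k,z_{k-1},\dots,z_1$ in turn therefore gives $\mathbb E\,Y=\prod_w\mu_w$. Since $\mu_w(\zeta)=h_w$ and $\mu_w'(\zeta)=h_wx_w/\zeta$, Eq.~\eqref{sum} yields
\begin{equation}
\mathbb E\,\Lambda(Y)=\Big(1-\frac\eta\zeta\sum_wx_w\Big)\prod_wh_w=0.
\end{equation}
Thus $\bra\psi K\ket\psi=\mathbb E\,K=1/2$.
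\end{proof}

\begin{theorem}\label{thm2}
Algorithm~\ref{alg2} outputs a solution with certainty.
\end{theorem}

\begin{proof}
Step 2 is well defined by Lemma~\ref{lemK}. Outcome $1$ leaves the unnormalized state $\sqrt{I-K^2}\ket\psi$. Outcome $0$ leaves $K\ket\psi$, which Step 3 maps to
\begin{equation}
2\bra\psi K\ket\psi\ket\psi-K\ket\psi=(I-K)\ket\psi.
\end{equation}
Both $\sqrt{I-K^2}$ and $I-K$ vanish on basis states in which no node is marked. So Step 4 finds a solution in either case.
\end{proof}

\subsection{Query, space and communication complexity analyses}

\begin{proposition}\label{cost2}
Algorithm~\ref{alg2} makes at most $7\sqrt{M/a}+15$ queries per oracle node. It can be implemented with $O(2^t)$ transmitted qubits, using oracle nodes of $n-t+1$ qubits and $O(2^t)$ auxiliary nodes of two qubits.
\end{proposition}

\begin{proof}
Each node applies $U_w$ or its inverse three times, and makes two queries in Step 2 and one in Step 4. The total is $3L+6$. This is less than $(3\pi/\sqrt2)\sqrt{M/a}+12$ if $a\le M$, and equals $15$ if $a>M$.

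Suppose first that $a\le M$. The only nonlocal operations are the rotation in Step 2 and the joint reflection in Step 3. Each involves node $w$ only through its ancilla and one predicate of its address. The predicate is $f_w(u)$ in Step 2. In Step 3 it is the test $u=0$ in the Hadamard basis. The node sends out its ancilla, computes the predicate into the vacated position, and sends that out too. After the operation it reverses these steps. This takes $8k$ transmissions in all, and no oracle node ever holds more than $n-t+1$ qubits.

On the exported qubits, both operations have circuits of $O(k)$ one- and two-qubit gates with $O(k)$ work qubits. For the reflection, compute an AND of $2k$ literals, apply a phase, and uncompute. For the rotation, $K(\mathbf z)$ is determined by the following $t+3$ bits:
\begin{itemize}
\item whether some node is marked, and the ancilla value of the first marked node;
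\item whether a later node has type $01$ or $10$;
\item the number of later nodes of type $11$.
\end{itemize}
Prefix ORs and a balanced tree of adders compute these bits reversibly with $O(k)$ gates. Decode them into $8k$ indicator bits, apply one controlled rotation for each indicator, and uncompute. Now place every qubit of these circuits on its own two-qubit auxiliary node. Each two-qubit gate then costs two transmissions, for a total of $O(k)$.

If $a>M$, keep the coin and the ancilla of node $w$ on auxiliary nodes throughout. Here $L=3$, so $U_w$ has three controlled gates. Each depends on the address only through one of the two predicates above. The node computes the predicate into its spare qubit, sends it out, receives it back and uncomputes it. A gate controlled on $\Pi$ still costs two queries, and the extra communication is $O(1)$ per node. The two nonlocal operations are implemented as before, with $O(1)$ more gates for each coin.
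\end{proof}

Alternatively, the $O(k)$ auxiliary qubits can be spread over the oracle nodes. This gives exactly $2^t$ nodes of $n-t+O(1)$ qubits.

\begin{remark}
Neither correctness proof uses that $\ket s$ is uniform. Suppose node $w$ has a unitary $\mathcal A_w$ with unknown success probability $x_w$, and that $\sum_wx_w>0$ is known. Replace $\ket s$ by $\mathcal A_w\ket0$ and $a/M$ by $\sum_wx_w$. Both algorithms then produce a good outcome with certainty, with the same communication. This gives exact distributed amplitude amplification, a topic proposed in \cite{LQL}, for initial states $k^{-1/2}\sum_w\mathcal A_w\ket0\ket w$.
\end{remark}

\section{Optimality of the algorithms}\label{sec5}

We use the polynomial method \cite{Beals}. The following lemma is of the same kind as the key lemma of Klauck, \v Spalek and de Wolf \cite{KSW}, but its zeros need not be consecutive. The quadratically spaced points in the proof follow \v Spalek \cite{Spalek}.

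\begin{lemma}\label{poly}
Let $r,\sigma\ge1$ be integers. Let $P$ be a real polynomial with $|P(i)|\le1$ for $i=0,\dots,M$, which vanishes on a set $Z\subseteq\{1,\dots,2r\}$ of size $r$. If $\deg P\le\sqrt{Mr/(13\sigma)}$, then $|P(0)|<(57/\sigma)^r$.
\end{lemma}

\begin{proof}
Put $J=\lfloor\sqrt{M/(13\sigma r)}\rfloor$, so that $\deg P<r(J+1)$. If $J=0$, then $P=0$. Otherwise write $P(y)=\tilde P(y)\prod_{z\in Z}(y-z)$, where $\deg\tilde P<rJ$. Consider the $rJ$ distinct integers
\begin{equation}
y_{j,i}=\sigma(12rj^2+i)\le M,\qquad1\le j\le J,\quad0\le i<r.
\end{equation}
Since $y_{j,i}-z\ge10\sigma rj^2$ for $z\in Z$, we have $|\tilde P(y_{j,i})|\le(10\sigma rj^2)^{-r}$. Lagrange interpolation gives
\begin{equation}
\tilde P(0)=\sum_{j,i}\tilde P(y_{j,i})\prod_{(j',i')\ne(j,i)}\frac{y_{j',i'}}{y_{j',i'}-y_{j,i}}.
\end{equation}

The factors with $j'=j$ have product at most $(13rj^2)^{r-1}/(i!\,(r-1-i)!)$ in absolute value. A factor with $j'\ne j$ has absolute value at most
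\begin{equation}
\frac{12j'^2+1}{12|j'^2-j^2|-1}\le\frac{j'^2}{|j'^2-j^2|}\Big(1+\frac1{12j'^2}\Big)\Big(1+\frac1{11(j'-j)^2}\Big).
\end{equation}
For fixed $i'$, the product of these bounds over $j'\ne j$ is at most
\begin{equation}
\frac{2(J!)^2}{(J-j)!\,(J+j)!}\exp\Big(\frac{\pi^2}{72}+\frac{\pi^2}{33}\Big)<4.
\end{equation}
There are $r$ values of $i'$. Summing over $i$ by the binomial theorem and using $r!\ge(r/e)^r$, we get
\[
|P(0)|\le(2r)^r\sum_{j=1}^J\frac{4^r(26rj^2)^{r-1}}{(10\sigma rj^2)^r(r-1)!}
=\frac{(20.8\,r/\sigma)^r}{26\,r!}\sum_{j=1}^J\frac1{j^2}<\Big(\frac{57}\sigma\Big)^r.\qedhere
\]
\end{proof}

\begin{theorem}\label{lower}
Suppose an exact algorithm makes at most $T$ queries per oracle node and transmits at most $C\le k-2$ qubits. Put $\rho=1-C/(k-1)$.
\begin{enumerate}
\item[(i)] If $1\le a\le M$, then $T+1>\frac1{155}\,\rho^{1/(a+1)}\sqrt{Ma}$.
\item[(ii)] If $M\le a\le N-M$, then $T+1>M/(2k)$.
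\end{enumerate}
\end{theorem}

\begin{proof}
We run the algorithm on arbitrary $f$, aborting any run that is about to exceed $T$ or $C$. We check its output with one more query and a measurement. The \emph{record} $\tau$ of a run is its sequence of measurement outcomes, which determines all its steps. Call $\tau$ \emph{failing} if it does not end with a verified solution. A failing record has probability zero under the promise. For $f\equiv0$, the failing records have total probability one.

Join two nodes if a qubit passes between them along $\tau$. This graph has at most $C$ edges, so at least $k-1-C$ oracle nodes lie outside the component of node $1$. Along $\tau$, the unnormalized state is a tensor product between this component and the remaining nodes. Hence the probability of $\tau$ is a product of two nonnegative factors, each depending only on the oracles on its own side. By \cite{Beals}, each factor is a polynomial in the oracle values, of degree at most twice the number of queries to them. Its average over all inputs with $i$ solutions is a polynomial in $i$ with the same degree bound.

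(i) By averaging, there is an oracle node $j\ne1$ such that the failing records separating $1$ from $j$ have probability at least $\rho$ when $f\equiv0$. Consider only such records, and only those of positive probability when $f\equiv0$. Choose $f_1$ and $f_j$ independently and uniformly with $i$ and $i'$ solutions, and set the other subfunctions to zero. Then $\tau$ has probability $p_\tau(i)q_\tau(i')$, where $p_\tau,q_\tau$ have degree at most $2(T+1)$ and
\begin{equation}
p_\tau(0)q_\tau(0)>0,\qquad p_\tau(i)\,q_\tau(a-i)=0\quad(0\le i\le a).
\end{equation}
So $p_\tau$ or $q_\tau$ vanishes on some $Z\subseteq\{1,\dots,a\}$ of size $r=\lceil(a+1)/2\rceil$.

Assign one such side and one such set $Z$ to each record. There are at most $2^{a+1}\le4^r$ choices. Hence the records with some common choice form a class $\mathcal C$ of probability at least $\rho4^{-r}$ when $f\equiv0$. By symmetry, assume the chosen side is that of $p_\tau$, and put
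\begin{equation}
P(i)=\sum_{\tau\in\mathcal C}p_\tau(i)\,q_\tau(0).
\end{equation}
For $i=0,\dots,M$ this is the probability of an event, so it lies in $[0,1]$. Also $P$ vanishes on $Z$, and $P(0)\ge\rho4^{-r}$.

Take $\sigma=\lceil228\rho^{-1/r}\rceil\le229\rho^{-1/r}$. Then $P(0)\ge(57/\sigma)^r$, so Lemma~\ref{poly} forces
\begin{equation}
2(T+1)\ge\deg P>\sqrt{\frac{Mr}{13\sigma}}\ge\rho^{1/(2r)}\sqrt{\frac{Ma}{5954}}.
\end{equation}
The claim follows from $2r\ge a+1$ and $2\sqrt{5954}<155$.

(ii) Take one failing record of positive probability when $f\equiv0$. Let its two sides contain $k_1,k_2\ge1$ oracle nodes. Average each factor over all inputs on its side with a given number of solutions, obtaining nonzero polynomials $p,q$. The nonzero polynomial $p(i)q(a-i)$ has degree at most $2k(T+1)$. It vanishes at every integer $i$ with $0\le i\le k_1M$ and $0\le a-i\le k_2M$. There are $\min\{a,k_1M,k_2M,N-a\}+1>M$ such integers.
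\end{proof}

\begin{theorem}\label{threshold}
Let $t\le a\le M$. Let $T^*(C)$ be the least number of queries per oracle node among exact algorithms that transmit at most $C$ qubits. Then, with absolute implied constants,
\begin{equation}
T^*(C)=\begin{cases}\Theta\big(\sqrt{Ma}\big),&C\le2^t-2;\\[2pt]\Theta\big(\sqrt{M/a}\big),&C\ge2^t-1.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Since $a<N$, we have $T^*(C)\ge1$, so additive constants can be absorbed.

Let $C\ge k-1$. The upper bound follows from Theorem~\ref{thm1} and Proposition~\ref{cost1}. For the lower bound, put all solutions at node $1$. The algorithm then finds one of $a$ solutions among $M$ items, which takes $\Omega(\sqrt{M/a})$ queries \cite{BBHT}.

Let $C\le k-2$. Then $\rho>2^{-t}$, so $\rho^{1/(a+1)}>1/2$, and Theorem~\ref{lower} gives the lower bound. The upper bound is the known method of trying every count (see \cite{deWolf}). For $i=1,\dots,a$, each node runs Long's algorithm as if it held $i$ solutions and checks the result. A node with $a_w>0$ succeeds at $i=a_w$. Run $i$ has at most $\frac\pi4\sqrt{M/i}+\frac12$ iterations \cite{Long}, each costing two queries. The total is at most $\pi\sqrt{Ma}+2a\le6\sqrt{Ma}$, and no qubit is transmitted.
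\end{proof}

The hypothesis $a\ge t$ serves only to locate the threshold exactly. For every $a\le M$, Theorem~\ref{lower} gives $T=\Omega(\sqrt{Ma})$ whenever $C\le(k-1)/2$.

\section{Comparisons of algorithms}\label{sec6}

Table~\ref{tab} lists exact algorithms that use only the sub-oracles and the number $a$. The algorithm of \cite{LQL} has about $\frac\pi4\sqrt{N/a}$ iterations. In each, the address register passes twice through every sub-oracle.

\begin{table}[H]
\centering\small
\caption{Distributed exact multi-objective search, with $M=2^{n-t}$.}\label{tab}
\begin{tabular}{lccc}
\toprule
Algorithm&Qubits of largest node&Queries per oracle node&Transmitted qubits\\
\midrule
Trying every count&$n-t+1$&$O(\sqrt{Ma})$&$0$\\
Li, Qiu and Luo \cite{LQL}&$\max\{n-t+1,2^t+t+1\}$&$\approx\frac\pi2\,2^{t/2}\sqrt{M/a}$&$\Theta\big(2^t(n-t)\sqrt{2^n/a}\big)$\\
Algorithm~\ref{alg1}&$2(n-t+1)$&$\le3\sqrt{M/a}+12$&$2^t-1$\\
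Algorithm~\ref{alg2}&$n-t+1$&$\le7\sqrt{M/a}+15$&$O(2^t)$\\
\bottomrule
\end{tabular}
\end{table}

For example, take four nodes and $a=\Theta(\sqrt N)$. Without quantum communication, exact search needs $\Theta(N^{3/4})$ queries per node. The algorithm of \cite{LQL} makes $\Theta(N^{1/4})$ queries and transmits $\Theta(nN^{1/4})$ qubits. Algorithm~\ref{alg1} makes $\Theta(N^{1/4})$ queries and transmits three qubits.

For large $M/a$, the query counts in the table are below that of \cite{LQL} when $t\ge2$ for Algorithm~\ref{alg1}, and when $t\ge5$ for Algorithm~\ref{alg2}. In both algorithms the nodes query in parallel.

The algorithm of \cite{LQL} keeps two advantages. It returns a uniformly random solution, whereas ours only guarantee some solution. It also keeps just one address register coherent at a time. All algorithms in the table assume exact one-qubit rotations, with angles computed from $n$, $t$ and $a$.

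\section{Conclusion}\label{sec7}

Exact multi-objective search can be distributed with the optimal number of queries per node and with quantum communication that depends only on the number of nodes. The key step is to give the failure amplitude the form \eqref{idea}, so that the nodes amplify independently and communicate only to cancel it. For $t\le a\le M$, this determines the tradeoff between queries and quantum communication up to constant factors in the queries: there is a single jump, by a factor of order $a$, at $2^t-1$ transmitted qubits.

We leave two problems open. The first is to achieve $n-t+1$ qubits per node and exactly $2^t-1$ transmitted qubits in one query-optimal algorithm. The second is to find the best constant in front of $\sqrt{M/a}$ as a function of the communication.

\end{document}
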